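# Symmetry and λ-definability in hierarchies of continuous functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the total continuous functionals of finite type over the Urysohn space and over the Euclidean spaces. We prove that a functional over the Urysohn space is invariant under all isometries if and only if it is defined by a closed term of the simply typed λ-calculus. The same holds over $\mathbb R^d$, for $d\ge2$, with diffeomorphisms in place of isometries. The term is unique up to βη-conversion, so each of these hierarchies, with its group, is a fully complete model of the calculus. The statement fails for discrete base types and for the real line. As a preparation, we determine all continuous, coordinate-free ways of obtaining a point from finitely many continuous operations on the space.

## 1. Introduction

### 1.1. Discussion

A program written for an abstract data type may store data and pass them to the procedures it has been given, but it cannot look inside them. What it computes is therefore independent of the coordinates used to describe the data. This paper is about the converse: if an operation is independent of coordinates, must it be such a program?

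For a simple example, suppose that we are given a continuous $f:\mathbb R^2\to\mathbb R^2$ and a point $x$, and are asked to produce a point. Two possible answers are
$$f(f(x))\qquad\text{and}\qquad\int_0^1f(tx)\,dt .$$
Both depend continuously on $f$ and $x$, but only the first survives every change of coordinates. It is not obvious that the iterates $f^n(x)$ are the only answers that do. One might try to extract a distinguished point from the dynamics of $f$, or from its range. At higher types, where the inputs are themselves operators, there is much more room for such attempts.

There are two reasons to doubt that all of them will fail.

1. Over a discrete set, invariance is much weaker than definability. The operation "if $x=y$ then $u$ else $v$" commutes with all permutations, but it is not λ-definable.
2. Continuity alone does not repair this. The median of three reals is continuous and commutes with every homeomorphism of $\mathbb R$.

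We will see that both phenomena disappear in the plane, at all finite types.

The question is of particular interest for the Urysohn space $U$. Normann [12] proposed $U$ as a universal type of ground data, and showed that every typed hierarchy over complete separable metric spaces embeds into the hierarchy over $U$. He ended by suggesting that $U$ be given additional structure, in order to support an internal theory of computation. We determine what is available before any such structure is chosen. The functionals that respect the metric symmetries of $U$ are exactly the pure λ-terms.

### 1.2. Outline of the paper

We solve the following problem for the isometry group of $U$, and for the diffeomorphism group of $\mathbb R^d$ when $d\geq2$:

- Given a space $X$, a group acting on $X$ and a type $\sigma$, describe the invariant elements of $\sigma(X)$.

The answer, Theorem 6.1, is that the invariant elements correspond bijectively to the closed λ-terms of type $\sigma$ modulo βη-conversion. Continuity is the only regularity that we assume. In particular, we do not assume that the functionals are computable, local or differentiable.

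Section 2 introduces the hierarchies and isolates a special case, in which the inputs are finitely many operations $X^m\to X$. Section 3 treats this case for $U$, by amalgamation and deformation.

Section 4 treats it for $\mathbb R^d$, where there is no room for amalgamation. This is the main technical part of the paper. We use Gelfand duality to locate the last point at which an invariant functional evaluates its input, and by repeating this we recover a whole computation tree.

In Section 5 we prove a density theorem, by Normann's method of probabilistic selection. In Section 6 we use it to pass to arbitrary types.

### 1.3. Invariance as a test for definability

The idea that the logical operations are the invariant ones is associated with Tarski [15]. Läuchli [11] used permutation-invariant functionals to give a complete semantics for intuitionistic provability; see Harnik and Makkai [5] for a categorical account. His theorem says that an invariant functional of a suitable kind exists exactly when a proof exists. It does not say that each invariant functional is a proof.

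Since permutations do not characterize λ-definability, Plotkin [13] turned to logical relations. He obtained a characterization at all types, in the full hierarchy over an infinite set, using Kripke relations. Jung and Tiuryn [9] treated general Henkin models with Kripke relations of varying arity. Other full completeness theorems use sheaves (Awodey [1]) or games (Hyland and Ong [8]). For multiplicative linear logic, Blute and Scott [3] combine group actions with dinaturality.

Our theorem goes back to the original test, invariance under a group, and uses the ordinary hierarchy of continuous functionals over a single space. We know of no earlier result of this form.

There is also a geometric tradition of classifying coordinate-free operators; see Kolář, Michor and Slovák [10]. There the operators act on smooth objects and are assumed to be local. Neither assumption is available here.

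## 2. Hierarchies with symmetries

The *types* are generated from base types $V_1,\dots,V_k$ by $\to$. Every type can be written uniquely as $\tau_1,\dots,\tau_r\to V_i$ with $r\ge0$. We call the $\tau_q$ its *argument types* and $V_i$ its *target*.

We interpret every base type as the same separable metric space $X$, and form function spaces and products in the cartesian closed category of sequential spaces, as in [12]. Thus $(\sigma\to\tau)(X)$ consists of all continuous maps from $\sigma(X)$ to $\tau(X)$, and
$$f=\lim f_n\iff f(x)=\lim f_n(x_n)\text{ whenever }x=\lim x_n .$$
A closed λ-term $M$ of type $\sigma$ denotes an element $[\![M]\!]$ of $\sigma(X)$. Our λ-terms have no constants unless we say otherwise.

**Definition 2.1.** Let $G$ be a group of homeomorphisms of $X$. An element $\vec g=(g_1,\dots,g_k)$ of $G^k$ acts on $V_i(X)$ by $g_i$, and on function spaces by
$$(\vec g\cdot f)(x)=\vec g\cdot f(\vec g^{\,-1}\cdot x).$$
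A functional is *invariant* if it is fixed by $G^k$.

Application and abstraction commute with this action, so $[\![M]\!]$ is always invariant.

From now on, $(X,G)$ is one of the following pairs:

- the Urysohn space $U$ with its group of isometries;
- $\mathbb R^d$, where $d\ge2$, with its group of $C^\infty$ diffeomorphisms.

Recall from Urysohn [16] that $U$ is a complete separable metric space, that every separable metric space embeds isometrically into it, and that every isometry between finite subsets of $U$ extends to an isometry of $U$. Uspenskij [17] proved that $U$ is homeomorphic to $l_2$. It follows that both pairs have these properties:

**(A)** $X$ is homeomorphic to a normed space. By Dugundji's theorem [4], every continuous map from a closed subset of a metrizable space into $X$ has a continuous extension to the whole space.

**(B)** There is an infinite, closed, discrete set $Z\subseteq X$ such that every permutation of a finite subset of $Z$ extends to an element of $G$.

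For $U$, take an infinite set in which all nonzero distances are $1$. For $\mathbb R^d$, every bijection between finite subsets extends to a diffeomorphism, since $d\geq 2$.

**Definition 2.2.** A *signature* is a finite set of symbols $s$, each with an arity $m(s)\ge0$. Let $\Omega$ be the disjoint union of the spaces $X^{m(s)}$. We write its points as $(s;x_1,\dots,x_m)$, and let maps of $X$ act on them coordinatewise.

(a) An *algebra* is a continuous map $\varphi:\Omega\to X$. The algebras form a function space, on which $G$ acts by $g\cdot\varphi=g\circ\varphi\circ g^{-1}$.

(b) A *tree* is a closed first-order term over the signature. We let $T$ be the set of trees, and $t^\varphi$ the value of $t$ in $\varphi$.

(c) A *selector* is a continuous map $F$ from algebras to $X$ such that $F(g\cdot\varphi)=g(F(\varphi))$ for all $g\in G$.

Every tree gives a selector $\varphi\mapsto t^\varphi$. We will prove in Sections 3 and 4 that there are no others.

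**Lemma 2.3.**

(a) *There is an algebra in which distinct trees have distinct values, all in $Z$. Hence a tree is determined by its selector.*

(b) *If $t^\varphi$ does not depend on the interpretation of the symbol $s$, then $s$ does not occur in $t$.*

*Proof.* For (a), identify $T$ with a subset of $Z$. The operations that form trees are then defined on a closed discrete subset of $\Omega$, and extend by (A). For (b), add a second copy $s'$ of $s$. The trees $t$ and $t[s'/s]$ have the same selector, so they are equal. ∎

By (b), in proving that all selectors come from trees we may add symbols to the signature. We may therefore assume that $T$ is countably infinite.

To handle several base types, suppose that each symbol has an *output sort* and each of its slots has a *sort*, all in $\{1,\dots,k\}$. Then $G^k$ acts on algebras as in Definition 2.1.

**Lemma 2.4.** *Suppose that $t^{\vec g\cdot\varphi}=g_i(t^\varphi)$ for all $\vec g$ and $\varphi$. Then $t$ is well sorted, with output sort $i$.*

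*Proof.* Otherwise some subtree $r$, of output sort $j$, occurs in a slot of sort different from $j$, or else $r=t$ and $j\ne i$. Add a constant $z$, take $\varphi$ as in Lemma 2.3(a), and identify trees with their values. By (B), choose $g_j$ exchanging $r$ and $z$ and fixing all other trees that are no larger than $t$. Let the other components of $\vec g$ be the identity.

By induction on subtrees $v$ of $t$, the value of $v$ in $\vec g\cdot\varphi$ is $z$ if $v=r$. If $v\neq r$, it is obtained from $v$ by substituting $z$ for each occurrence of $r$ in a slot of sort different from $j$. So $t^{\vec g\cdot\varphi}$ contains $z$, whereas $g_i(t^\varphi)=t$. ∎

## 3. The Urysohn space

In this section $X=U$, and $F$ is a selector for a signature with infinitely many trees.

**Lemma 3.1.** *Let $j:U\to U$ be an isometric embedding, and let $\varphi,\psi$ be algebras with $j\circ\varphi=\psi\circ j$. Then $j(F(\varphi))=F(\psi)$.*

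*Proof.* Let $g_n\in G$ agree with $j$ on the first $n$ points of a dense sequence. Then $g_nx_n\to jx$ whenever $x_n\to x$. If $\omega_n\to\omega$ in $\Omega$, then
$$d\big((g_n^{-1}\cdot\psi)(\omega_n),\varphi(\omega)\big)=d\big(\psi(g_n\omega_n),g_n\varphi(\omega)\big)\longrightarrow d\big(\psi(j\omega),j\varphi(\omega)\big)=0 .$$
Thus $g_n^{-1}\cdot\psi\to\varphi$, and so $g_n^{-1}F(\psi)\to F(\varphi)$. It follows that $d(F(\psi),g_nF(\varphi))\to0$, which gives the conclusion. ∎

**Lemma 3.2.** *Let $A\subseteq U$ be nonempty, topologically closed, and closed under the operations of $\varphi$. Then $F(\varphi)\in A$.*

*Proof.* Glue two copies of $U$ along $A$, letting the distance from $x$ in the first copy to $y$ in the second be $\inf_{a\in A}(d(x,a)+d(a,y))$. Embed the result into $U$. We obtain isometric embeddings $j_1,j_2:U\to U$ such that $j_1x=j_2y$ exactly when $x=y\in A$.

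The equations $\psi(j_i\omega)=j_i\varphi(\omega)$ define $\psi$ on two closed subsets of $\Omega$. They are consistent, because $A$ is closed under the operations. Extend $\psi$ to an algebra by (A). Lemma 3.1 gives $j_1F(\varphi)=F(\psi)=j_2F(\varphi)$, so $F(\varphi)\in A$. ∎

**Theorem 3.3.** *Every selector over $U$ is given by a tree.*

*Proof.* Let $\varphi_0$ be as in Lemma 2.3(a), and let $\varphi_1$ be any algebra. By (A), they are joined by a continuous path $\varphi_\alpha$, $0\le\alpha\le1$.

Let $\delta_t$, for $t\in T$, be the unit vectors of $l_1(T)$. Give $U\times l_1(T)$ the sum metric, and identify it with a closed subset of $U$. For $\alpha,\varepsilon\in[0,1]$, put
$$\psi_{\alpha,\varepsilon}\big(s;(x_1,\varepsilon\delta_{t_1}),\dots,(x_m,\varepsilon\delta_{t_m})\big)=\big(\varphi_\alpha(s;x_1,\dots,x_m),\ \varepsilon\delta_{s(t_1,\dots,t_m)}\big).$$
This defines a continuous map on a closed subset of $\Omega\times[0,1]^2$. Indeed, along a convergent sequence either $\varepsilon\to0$, or the trees $t_i$ are eventually constant. By (A), we obtain a continuous family of algebras $\psi_{\alpha,\varepsilon}$.

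For $\varepsilon>0$, the set $\{(t^{\varphi_\alpha},\varepsilon\delta_t)\mid t\in T\}$ is uniformly discrete and closed under the operations of $\psi_{\alpha,\varepsilon}$. By Lemma 3.2, there is a tree $t=t(\alpha,\varepsilon)$ with
$$F(\psi_{\alpha,\varepsilon})=(t^{\varphi_\alpha},\varepsilon\delta_t).$$
The second coordinate is continuous on the connected set $[0,1]\times(0,1]$, so $t$ is constant. Letting $\varepsilon\to0$, we get $F(\psi_{\alpha,0})=(t^{\varphi_\alpha},0)$.

Lemma 3.1, applied to $x\mapsto(x,0)$, gives $F(\psi_{\alpha,0})=(F(\varphi_\alpha),0)$. Hence $F(\varphi_0)=t^{\varphi_0}$ and $F(\varphi_1)=t^{\varphi_1}$. The first equation determines $t$ independently of $\varphi_1$. ∎

## 4. Euclidean spaces

In this section $X=\mathbb R^d$ with $d\ge2$, and $e_1,\dots,e_d$ is the standard basis. Convergence of algebras is now locally uniform convergence. We write $B(y,r)$ for an open ball.

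For maps $\varphi,\psi$ into $X$ with the same domain and for $N\subseteq X$, we write $\psi\sim_N\varphi$ if, at each point of the domain, the two values are equal or both lie in $N$.

The first lemma says that an equivariant way of choosing a point is, locally, evaluation at a fixed argument.

**Lemma 4.1.** *There is a constant $c\in(0,1)$, depending only on $d$, with the following property. Let $\Omega'$ be a locally compact separable metrizable space, let $\varphi:\Omega'\to X$ be continuous, and let $N=B(y,r)$. Let $Y$ map the continuous $\psi\sim_N\varphi$ into $X$, and assume that*

- *$Y$ is continuous for locally uniform convergence;*
- *$Y(\varphi)=y$;*
- *$Y(g\circ\psi)=g(Y(\psi))$ for each diffeomorphism $g$ with compact support in $N$.*

*Then there is $p\in\Omega'$ such that $Y(\psi)=\psi(p)$ whenever $\psi\sim_{B(y,cr)}\varphi$.*

*Proof.* We may assume that $y=0$ and $r=1$. Consider the finitely many functions $u$ on $X$ of the forms
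$$x_i\quad(1\le i\le d),\qquad x_1+x_i\quad(2\le i\le d),\qquad x_2+x_1^2 .$$

*Claim 1.* There is a ball $B\subseteq N$ around $0$, depending only on $d$, such that for each of these $u$, if $\psi,\psi'\sim_B\varphi$ and $u\circ\psi=u\circ\psi'$, then $u(Y(\psi))=u(Y(\psi'))$.

*Proof of Claim 1.* Each $u$ is the first coordinate of a diffeomorphism fixing $0$. Work in the resulting coordinates $x=(u,x')$. Choose a smooth nonincreasing $\beta:[0,\infty)\to[0,1]$ that equals $1$ near $0$, such that $\beta(|x|)$ has compact support in $N$. Put
$$g_\alpha(u,x')=\big(u,(1-\alpha\beta(|x|))\,x'\big).$$
For $0\le\alpha<1$ this is a diffeomorphism with compact support in $N$. Letting $\alpha\to1$ gives $Y(g_1\circ\psi)=g_1(Y(\psi))$, and likewise for $\psi'$.

Choose $B$ so small that $\beta(|x|)=1$ on it. Then $g_1\circ\psi=g_1\circ\psi'$. Since $u\circ g_1=u$, the claim follows.

Fix $\eta>0$ with $B(0,(1+\sqrt d)\eta)\subseteq B$. Let $\mathcal A$ be the algebra of bounded continuous real functions on $\Omega'$ that vanish wherever $|\varphi|\ge\eta$, with the supremum norm. If $h\in\mathcal A^d$ and all $\|h_i\|<\eta$, then $\varphi+h\sim_B\varphi$.

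*Claim 2.* There is a multiplicative linear functional $\ell$ on $\mathcal A$ such that $Y(\varphi+h)=(\ell(h_1),\dots,\ell(h_d))$ for all such $h$.

*Proof of Claim 2.* By Claim 1 with $u=x_i$, the $i$th coordinate of $Y(\varphi+h)$ is a function $\ell_i(h_i)$ of $h_i$ alone. With $u=x_1+x_i$, we get
$$\ell_1(a)+\ell_i(b)=\ell_1(a+b)=\ell_i(a+b)\qquad\text{for }\|a\|,\|b\|<\eta/2 .$$
So the $\ell_i$ coincide and are additive near $0$. Being continuous, they are restrictions of one linear functional $\ell$.

For small $a\in\mathcal A$, take $h=(a,\,-2\varphi_1a-a^2,\,0,\dots,0)$, where $\varphi_1$ is the first coordinate of $\varphi$. The function $u=x_2+x_1^2$ has the same composition with $\varphi+h$ as with $\varphi$. Hence
$$\ell(a)^2-\ell(a^2)-2\ell(\varphi_1a)=0 .$$
Scaling $a$ separates the linear term from the quadratic ones, so $\ell(a^2)=\ell(a)^2$. Polarization proves the claim.

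Let $\beta$ now be any smooth function on $X$ with compact support in $B(0,\eta)$. For small $\alpha$, the map $x\mapsto x+\alpha\beta(x)e_1$ is a diffeomorphism, and equivariance gives
$$\ell(\beta\circ\varphi)=\beta(0).\tag{1}$$

Fix one such $\beta$ with $\beta(0)=1$. Then $a\mapsto\ell(a\cdot(\beta\circ\varphi))$ is a unital multiplicative extension of $\ell$ to all bounded continuous functions on $\Omega'$. By the continuity of $Y$, it preserves limits of bounded, locally uniformly convergent sequences.

In particular, this extension does not vanish on all functions of compact support. By Gelfand duality, its restriction to $C_0(\Omega')$ is evaluation at some $p\in\Omega'$. By continuity it is evaluation at $p$ everywhere.

Since (1) holds for every $\beta$, we have $\varphi(p)=0$. Thus $Y(\varphi+h)=(\varphi+h)(p)$, and we may take $c=\eta/3$. ∎

The action of $G$ on algebras changes arguments as well as values. To apply the lemma, we need algebras for which the change of arguments has no effect.

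**Definition 4.2.** A function on $\Omega$ is *flat on* $W\subseteq X$ if its value is unchanged whenever an argument in $W$ is replaced by another point of $W$. It is *flat at* $y$ if it is flat on a neighbourhood of $y$.

If $\varphi$ is flat on $N$ and $g$ is supported in $N$, then $g\cdot\varphi=g\circ\varphi$.

Now fix a selector $F$. For each finite sequence $w$ of positive integers, we define partial maps $Y_w$ from algebras to $X$ and $P_w$ from algebras to $\Omega$. Think of $Y_w(\varphi)$ as the value at position $w$ of a computation, and of $P_w(\varphi)$ as the query that produced it. The recursion has the following form.

- $Y_\emptyset=F$.
- If $Y_w(\varphi)$ is defined, let $S_w(\varphi)$ be the set of points $Y_v(\varphi)$, where $v$ is an initial segment of $w$, including $w$ itself.
- $P_w(\varphi)$ is defined exactly when $Y_w(\varphi)$ is defined and $\varphi$ is flat at every point of $S_w(\varphi)$.
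- $Y_{wi}(\varphi)$ is defined exactly when $P_w(\varphi)=(s;x_1,\dots,x_m)$ with $i\le m$, and then it equals $x_i$.

**Lemma 4.3.** *The values of $P_w$ can be chosen so that, whenever $P_w(\varphi)$ is defined:*

(i) *$\varphi(P_w(\varphi))=Y_w(\varphi)$.*

(ii) *$P_w(g\cdot\varphi)$ is defined and equals $gP_w(\varphi)$, for every $g\in G$.*

(iii) *If $\varphi_j\to\varphi$, and each point of $S_w(\varphi)$ has a neighbourhood on which all the $\varphi_j$ are flat, then $P_w(\varphi_j)$ is defined for almost all $j$ and converges to $P_w(\varphi)$.*

*Proof.* We use induction on $w$. By the induction hypothesis, the maps $Y_v$ for initial segments $v$ of $w$, including $Y_w$, have the equivariance and continuity properties corresponding to (ii) and (iii).

Let $\psi$ be in the intended domain of $P_w$. We say that $p\in\Omega$ *represents* $Y_w$ at $\psi$ if the following holds:

> For every finite family $\mathcal W$ of sets on which $\psi$ is flat and whose interiors cover $S_w(\psi)$, there is a neighbourhood $B$ of $Y_w(\psi)$ such that $Y_w(\psi')=\psi'(p)$ for all algebras $\psi'\sim_B\psi$ that are flat on the members of $\mathcal W$.

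We will show that there is exactly one such point, and let $P_w(\psi)$ be that point. Then (i) follows by taking $\psi'=\psi$, and (ii) follows because the definition is invariant under $G$.

Fix $\varphi$ in the intended domain, and put $S=S_w(\varphi)$ and $y=Y_w(\varphi)$. Call a function *$\delta$-flat* if it is flat on each closed ball of radius $\delta$ with centre in $S$. We only consider $\delta$ so small that $\varphi$ is $\delta$-flat and the closed balls of radius $2\delta$ around the points of $S$ are disjoint.

Let $Q_\delta:X\to X$ collapse each of the $\delta$-balls to its centre, stretch the surrounding shell radially onto the punctured ball of radius $2\delta$, and be the identity elsewhere. This is a proper surjection that moves points by at most $\delta$. The continuous $\delta$-flat functions on $\Omega$ are exactly those of the form $h\circ Q_\delta$ with $h$ continuous. This correspondence preserves locally uniform convergence in both directions.

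We will use the following observation.

$(\dagger)$ Let $\psi$ be $\delta$-flat and let $B$ be a neighbourhood of $\psi(p)$. If $\psi'(p)=\psi'(p')$ for all $\delta$-flat $\psi'\sim_B\psi$, then $Q_\delta p=Q_\delta p'$.

To see this, take $\psi'=\psi+\alpha\, a\cdot(\beta\circ\psi)\,e_1$. Here $\beta$ is a bump function at $\psi(p)$ with small support, $\alpha$ is small, and $a$ is any bounded continuous $\delta$-flat function. We get $a(p)=a(p')$.

*A uniform application of Lemma 4.1.* By the induction hypothesis, $\varphi$ has an open neighbourhood $\mathcal O$ among the $\delta$-flat algebras on which each $Y_v$, for $v$ an initial segment of $w$, is defined and stays within $\delta/2$ of $Y_v(\varphi)$. Every $\psi\in\mathcal O$ is then flat at the points of $S_w(\psi)$. Applying the induction hypothesis at $\psi$ shows that $Y_w$ is continuous on $\mathcal O$.

Choose $0<r<\delta/2$ and a neighbourhood $\mathcal O'$ of $\varphi$ in $\mathcal O$ such that $\mathcal O$ contains every $\delta$-flat algebra that is uniformly within $2r$ of a member of $\mathcal O'$.

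For $\psi\in\mathcal O'$, the ball $N=B(Y_w(\psi),r)$ lies in the $\delta$-ball around $y$. So diffeomorphisms supported in $N$ act on $\delta$-flat algebras by composition. After factoring through $Q_\delta$, Lemma 4.1 gives a point $p(\psi,\delta)\in\Omega$ such that
$$Y_w(\psi')=\psi'(p(\psi,\delta))\quad\text{for all $\delta$-flat }\psi'\sim_{B(Y_w(\psi),cr)}\psi .\tag{2}$$

*Existence and uniqueness.* If $\delta'<\delta$, every $\delta$-flat algebra is $\delta'$-flat. By (2) and $(\dagger)$, the points $p(\varphi,\delta')$ and $p(\varphi,\delta)$ lie in the same fibre of $Q_\delta$. These fibres are closed, and their diameters tend to $0$ with $\delta$. Hence $p(\varphi,\delta)$ has a limit $p$ as $\delta\to0$, and $Q_\delta p=Q_\delta p(\varphi,\delta)$ for all $\delta$.

Given $\mathcal W$, flatness on its members implies $\delta$-flatness for small $\delta$. So (2) shows that $p$ represents $Y_w$ at $\varphi$. By $(\dagger)$, any representing point lies in all the fibres just considered, and so equals $p$.

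*Proof of (iii).* Take $\delta$ so small that all $\varphi_j$ are $\delta$-flat. For large $j$ we have $\varphi_j\in\mathcal O'$, so $P_w(\varphi_j)$ is defined. By $(\dagger)$, it may replace $p(\varphi_j,\delta)$ in (2).

Let $\beta:X\to[0,1]$ be continuous, equal to $1$ near $y$, and supported in $B(y,cr/4)$. Let $a$ be continuous and $\delta$-flat with $|a|\le cr/4$. Put
$$\psi_j=\varphi_j+a\cdot(\beta\circ\varphi_j)\,e_1,\qquad\psi=\varphi+a\cdot(\beta\circ\varphi)\,e_1 .$$
For large $j$, (2) gives
$$Y_w(\psi_j)=Y_w(\varphi_j)+a(P_w(\varphi_j))\,e_1,\qquad Y_w(\psi)=y+a(P_w(\varphi))\,e_1 .$$
Since $\psi_j\to\psi$ in $\mathcal O$, we get $a(P_w(\varphi_j))\to a(P_w(\varphi))$. This holds for every such $a$, so $Q_\delta P_w(\varphi_j)\to Q_\delta P_w(\varphi)$. As $\delta$ can be arbitrarily small, (iii) follows. ∎

The computation may stop prematurely at a point where the algebra is not flat, and nothing so far prevents it from being infinite. We next construct one algebra for which neither happens.

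Assume that $T$ is infinite, and identify it with the set $\mathbb Z e_1$ of integer points on the first axis.

**Lemma 4.4.** *There is an algebra $\varphi_0$ that extends the operations forming trees and is flat at every point of $T$, such that $Y_w(\varphi_0)\in T$ whenever it is defined.*

*Proof.* Write points as $(x_1,x')$. Let $L_0$ and $L_1$ be the graphs of
$$\gamma_0(x_1)=0\qquad\text{and}\qquad\gamma_1(x_1)=\sin(\pi x_1)\,e_2 .$$
Then $L_0\cap L_1=T$. Call the sets $\{x\mid |x_1-n|\le1/4\}$, for $n\in\mathbb Z$, the *slabs*. Let $C_i$ be the union of the slabs and the tube $\{x\mid |x'-\gamma_i(x_1)|\le1/4\}$. The intersection $C_0\cap C_1$ is the union of the slabs.

Choose a continuous $H:\Omega\to\mathbb R$ that depends only on the symbol and the first coordinates of the arguments, is flat on each slab, and agrees on $T$ with the operations forming trees. For instance, take any continuous extension of these operations from the integers to the reals, and precompose each variable with a continuous map collapsing $[n-1/4,n+1/4]$ to $n$ for every $n$.

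For $\omega=(s;z_1,\dots,z_m)$, put
$$\mu(\omega)=\frac{\sum_l d(z_l,C_0)}{\sum_l\big(d(z_l,C_0)+d(z_l,C_1)\big)},$$
with value $0$ if the denominator vanishes. Define
$$\varphi_0(\omega)=\big(H(\omega),\ \mu(\omega)\,\gamma_1(H(\omega))\big).$$
The denominator vanishes only when all arguments lie in slabs. Then $H(\omega)$ is an integer, and $\gamma_1(H(\omega))=0$. Since $\mu$ is bounded, $\varphi_0$ is continuous. It is flat on each slab, and
$$\varphi_0(\omega)=(H(\omega),\gamma_i(H(\omega)))\in L_i\quad\text{if all arguments of $\omega$ lie in }C_i .\tag{3}$$

For $i=0,1$ and $j\geq1$, consider the diffeomorphism
$$g_{i,j}(x_1,x')=\big(x_1,\ \gamma_i(x_1)+j\,(x'-\gamma_i(x_1))\big).$$
It fixes $L_i$ pointwise and preserves each slab. Its inverse maps any given compact set into $C_i$ when $j$ is large. By (3), $g_{i,j}\cdot\varphi_0$ converges, as $j\to\infty$, to the algebra $\chi_i=(H,\gamma_i\circ H)$. All these algebras are flat on each slab.

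We prove by induction on $w$ that if $Y_w(\varphi_0)$ is defined, then it belongs to $T$ and equals $Y_w(\chi_i)$ for both $i$. First,
$$g_{i,j}Y_w(\varphi_0)=Y_w(g_{i,j}\cdot\varphi_0)\longrightarrow Y_w(\chi_i).$$
For empty $w$, this is the continuity of $F$. Otherwise let $v$ be the predecessor of $w$. The induction hypothesis gives $S_v(\chi_i)\subseteq T$, so $P_v(\chi_i)$ is defined and Lemma 4.3 applies to it.

The sequence $g_{i,j}x$ converges only if $x\in L_i$. Hence $Y_w(\varphi_0)\in L_0\cap L_1=T$. This point is fixed by every $g_{i,j}$, so it equals $Y_w(\chi_i)$. ∎

**Theorem 4.5.** *For $d\ge2$, every selector over $\mathbb R^d$ is given by a tree.*

*Proof.* Let $\varphi_0$ be as in Lemma 4.4, and put $t=F(\varphi_0)\in T$. Write $t_w$ for the subtree of $t$ at position $w$. If $t_w=s(t_{w1},\dots,t_{wm})$, put $\omega_w=(s;t_{w1},\dots,t_{wm})\in\Omega$.

The algebra $\varphi_0$ is flat at all points of $T$, and a tree has only one decomposition into a symbol and subtrees. So Lemmas 4.3(i) and 4.4 give, by induction from the root,
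$$Y_w(\varphi_0)=t_w,\qquad P_w(\varphi_0)=\omega_w$$
for all positions $w$ of $t$.

*Claim.* Let $\varphi_1$ be flat at each point $t_w$, with $\varphi_1(\omega_w)=t_w$ for all positions $w$ of $t$. Then $F(\varphi_1)=t$.

*Proof of Claim.* Put $\varphi_\alpha=(1-\alpha)\varphi_0+\alpha\varphi_1$ for $0\le\alpha\le1$. These algebras are flat on common neighbourhoods of the points $t_w$, and all satisfy $\varphi_\alpha(\omega_w)=t_w$. Let
$$I=\{\alpha\mid P_w(\varphi_\alpha)=\omega_w\text{ for all positions $w$ of }t\}.$$
We have $0\in I$. By Lemma 4.3(i), $F(\varphi_\alpha)=t$ for $\alpha\in I$.

The set $I$ is closed, as we see by working from the root towards the leaves. Let $\alpha$ be a limit of elements of $I$. Then $F(\varphi_\alpha)=t$, so $P_\emptyset(\varphi_\alpha)$ is defined, and it equals $\omega_\emptyset$ by Lemma 4.3(iii). Thus $Y_i(\varphi_\alpha)=t_i$ for each immediate subtree. The same argument now applies at these positions, and so on.

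The set $I$ is open, as we see by working from the leaves towards the root. For $\alpha$ near a point of $I$, Lemma 4.3(iii) shows that every $P_w(\varphi_\alpha)$ is defined and has the same symbol as $\omega_w$. At a leaf, this already says that $P_w(\varphi_\alpha)=\omega_w$. If the equality holds at all children of $w$, then Lemma 4.3(i) gives $Y_{wi}(\varphi_\alpha)=t_{wi}$ for each $i$, so it holds at $w$.

Hence $I=[0,1]$, and the claim is proved.

Now let $\varphi$ be an algebra in which distinct subtrees of $t$ have distinct values, and which is flat at these values. Choose a diffeomorphism $g$ that sends each $t_w^\varphi$ to $t_w$. The claim applies to $g\cdot\varphi$, and gives $F(\varphi)=t^\varphi$.

It remains to see that such algebras are dense. Given any algebra, list the distinct subtrees of $t$ in order of size, and make their values distinct one at a time. At each step, the next value is computed at a point of $\Omega$ that has not been used before, since the earlier values are distinct. So an arbitrarily small change near that point suffices.

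Finally, replace $\varphi$ by $\varphi\circ Q_\delta$, where $Q_\delta$ collapses small balls around the resulting values, as in the proof of Lemma 4.3. This preserves the values and makes the algebra flat at them. It converges to $\varphi$ as $\delta\to0$.

By continuity, $F(\varphi)=t^\varphi$ for every $\varphi$. ∎

## 5. A density theorem

We return to the general pair $(X,G)$. We need to know that arguments of arbitrary type can be approximated by ones built from finitely many operations on $X$. The construction is Normann's probabilistic selection [12, Section 4]. We repeat it because we must keep track of the form of the approximations.

For $\rho=\tau_1,\dots,\tau_r\to V_i$, let $\mathrm{Arg}(\rho)=\tau_1(X)\times\dots\times\tau_r(X)$. This is a one-point space when $r=0$.

**Definition 5.1.** The following notions are defined simultaneously, by recursion on types.

(a) A *test* on $\rho_1(X)\times\dots\times\rho_m(X)$ is a map $\vec u\mapsto u_l(b)$, where $b\in\mathrm{Arg}(\rho_l)$ is a tuple of finitary elements.

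(b) A map on this product is *finitely based* if it is a continuous function of finitely many tests.

(c) An element of $\tau(X)$ is *finitary* if it is finitely based as a map from $\mathrm{Arg}(\tau)$ to $X$.

Every point of $X$ is finitary, and so is every constant functional.

**Theorem 5.2.** *In every finite product $D$ of spaces $\tau(X)$, each point is the limit of a sequence of tuples of finitary elements.*

*Proof.* We construct finite sets $A_n\subseteq D$ of finitary tuples, and finitely based maps $\mu_n$ from $D$ to the probability distributions on $A_n$, such that
$$x_n\to x\ \text{ and }\ \mu_n(x_n)(b_n)>0\text{ for all }n\quad\Longrightarrow\quad b_n\to x.\tag{4}$$
This clearly suffices. By (A), we may regard $X$ as a normed space.

For $D=X$, let $A_n$ consist of the first $n$ points of a dense sequence, and let $\mu_n(x)(b)$ be proportional to
$$\max\{0,\ d(x,A_n)+2^{-n}-d(x,b)\}.$$
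For products, take the products of the sets and of the distributions.

For a function space $D\to X$, let $A_n,\mu_n$ be given for $D$, and $C_n,\nu_n$ for $X$. Each map $\chi:A_n\to C_n$ defines a finitary element
$$\hat\chi(x)=\sum_{b\in A_n}\mu_n(x)(b)\,\chi(b).$$
For $f:D\to X$, give $\chi$ the probability $\prod_{b\in A_n}\nu_n(f(b))(\chi(b))$, and push this distribution forward along $\chi\mapsto\hat\chi$. It is finitely based as a function of $f$.

To verify (4), let $f_n\to f$, let $\chi_n$ have positive probability for $f_n$, and let $x_n\to x$. Whenever $\mu_n(x_n)(b_n)>0$ for all $n$, we have $b_n\to x$. Then $f_n(b_n)\to f(x)$, and so $\chi_n(b_n)\to f(x)$.

Apply this to the $b_n$ of positive probability for which $\chi_n(b_n)$ is farthest from $f(x)$. Since balls are convex, $\hat\chi_n(x_n)\to f(x)$. Thus $\hat\chi_n\to f$. ∎

## 6. A definability theorem

We now prove the main result.

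**Theorem 6.1.** *Let $X$ be the Urysohn space with its group of isometries, or $\mathbb R^d$, $d\ge2$, with its group of diffeomorphisms. Let $\sigma$ be any type, and let $F\in\sigma(X)$.*

*Then $F$ is invariant if and only if $F=[\![M]\!]$ for a closed simply typed λ-term $M$ of type $\sigma$. The term $M$ is unique up to βη-conversion.*

We apply $F$ to arguments that stand for variables, and read off $M$ from the results. This follows the pattern of normalization by evaluation (Berger and Schwichtenberg [2]). Reductions of higher-type terms to trees are also familiar from Statman [14]. Here the functional is not known in advance to be definable, so we must prove that the resulting trees fit together.

Let $E$ be the least set of types that contains $\sigma$ and that, whenever it contains $\tau_1,\dots,\tau_r\to V_i$, also contains all argument types of each $\tau_q$. It is finite, and its members other than $\sigma$ are proper subtypes of $\sigma$.

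For $n\ge1$ we define a sorted signature $\Sigma_n$. We call the numbers $1,\dots,n$ *names*.

- There is a symbol $s(\rho,\nu,q)$ for each $\rho=(\tau_1,\dots,\tau_r\to V_i)\in E$, each name $\nu$ and each $q\le r$.
- If $\tau_q=\rho_1,\dots,\rho_m\to V_j$, this symbol has output sort $j$. It has one slot $(l,\rho_l,\nu')$ for each $l\le m$ and each name $\nu'$. The sort of this slot is given by the target of $\rho_l$.

By recursion on $\rho$, define λ-terms over $\Sigma_n$ by
$$e_n(\rho,\nu,q)=\lambda u_1\dots u_m.\ s(\rho,\nu,q)\Big(\big(u_l\ \vec e_n(\rho_l,\nu')\big)_{l\le m,\ \nu'\le n}\Big),$$
where $\vec e_n(\rho,\nu)$ is the tuple $(e_n(\rho,\nu,q))_{q\le r}$. In a $\Sigma_n$-algebra $\varphi$, this tuple has a value $\vec e_n(\rho,\nu)^\varphi\in\mathrm{Arg}(\rho)$. The value depends continuously and equivariantly on $\varphi$.

**Lemma 6.2.** *Two elements of $\sigma(X)$ are equal if they agree at $\vec e_n(\sigma,1)^\varphi$ for all $n$ and $\varphi$.*

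*Proof.* By Theorem 5.2, it is enough to show that every finitary tuple in $\mathrm{Arg}(\sigma)$ has this form.

Write each entry of the tuple as a continuous function of finitely many tests. Do the same for the entries of the tuples used in these tests, and continue recursively. For each $\rho\in E$ we obtain finitely many finitary tuples in $\mathrm{Arg}(\rho)$. Adding tuples of constant functionals, we may list them as $b(\rho,1),\dots,b(\rho,n)$, with a common $n$ and with $b(\sigma,1)$ the given tuple.

Interpret $s(\rho,\nu,q)$ by the continuous function belonging to the $q$th entry of $b(\rho,\nu)$, reading the test $u_l(b(\rho_l,\nu'))$ from the slot $(l,\rho_l,\nu')$. By induction on $\rho$, we have $\vec e_n(\rho,\nu)^\varphi=b(\rho,\nu)$. ∎

Suppose that $F$ is invariant. Then $\varphi\mapsto F(\vec e_n(\sigma,1)^\varphi)$ is a selector. By Theorem 3.3 or Theorem 4.5, there is a unique $\Sigma_n$-tree $t_n$ such that
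$$F(\vec e_n(\sigma,1)^\varphi)=t_n^\varphi\quad\text{for all }\varphi .$$
By Lemma 2.4, $t_n$ is well sorted, and its output sort is given by the target of $\sigma$.

We describe a node of $t_n$ by its *path*, the sequence of slots leading to it from the root. We write $t_n(w)$ for the symbol at the path $w$.

A *renaming* $\theta$ from $n'$ to $n$ is a family of arbitrary maps $\theta_\rho:\{1,\dots,n'\}\to\{1,\dots,n\}$, for $\rho\in E$, with $\theta_\sigma(1)=1$. It acts on symbols, slots and paths by replacing each pair $(\rho,\nu)$ with $(\rho,\theta_\rho(\nu))$.

**Lemma 6.3.** *Let $\theta$ be a renaming from $n'$ to $n$. A sequence $w$ of slots with names at most $n'$ is a path of $t_{n'}$ if and only if $\theta w$ is a path of $t_n$. In that case $t_n(\theta w)=\theta\, t_{n'}(w)$.*

*Proof.* Let $\Gamma$ be the signature with the symbols of $\Sigma_n$, but with the names in the slots ranging over $1,\dots,n'$. A $\Gamma$-algebra $\psi$ gives a $\Sigma_{n'}$-algebra $\psi'$ and a $\Sigma_n$-algebra $\psi''$ by
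$$\psi'(s;\vec x)=\psi(\theta s;\vec x),\qquad\psi''\big(s;(x_a)_a\big)=\psi\big(s;(x_{\theta a'})_{a'}\big).$$
Here $a$ ranges over the slots of $s$ in $\Sigma_n$, and $a'$ over its slots in $\Gamma$.

Induction on $\rho$ gives
$$\vec e_{n'}(\rho,\nu)^{\psi'}=\vec e_n(\rho,\theta_\rho(\nu))^{\psi''}.$$
Taking $(\rho,\nu)=(\sigma,1)$ and applying $F$, we get $t_{n'}^{\psi'}=t_n^{\psi''}$.

The left side is the value in $\psi$ of the $\Gamma$-tree that has the paths of $t_{n'}$ and the symbol $\theta\,t_{n'}(w)$ at $w$. The right side is the value of the $\Gamma$-tree whose paths are the $w$ such that $\theta w$ is a path of $t_n$, with the symbol $t_n(\theta w)$ at $w$. By Lemma 2.3(a), the two trees are equal. ∎

*Proof of Theorem 6.1.* We have already noted that definable functionals are invariant. Let $F$ be invariant, with trees $t_n$ as above.

Applying Lemma 6.3 with $n=1$, we see that all the trees have the same height $h$. Fix $N\ge\max\{2,h\}$.

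*Claim 1.* If $t_N(w)=s(\rho,\nu,q)$, then either $(\rho,\nu)=(\sigma,1)$, or $w$ contains a slot of the form $(l,\rho,\nu)$.

*Proof of Claim 1.* Otherwise, take a renaming from $N$ to $N$ that changes the name $\nu$ at the type $\rho$ and nothing else. It fixes $w$ but not $t_N(w)$, contradicting Lemma 6.3.

Call a path *standard* if its $i$th slot has the name $i$, for every $i$. For each symbol $s(\rho,\nu,q)$, take a variable $x(\rho,\nu,q)$ whose type is the $q$th argument type of $\rho$. Let $\vec x(\rho,\nu)$ be the tuple of these variables as $q$ varies.

We define a term $M_w$ for each standard path $w$ of $t_N$, starting at the leaves. Suppose that $w$ has length $j$, that $t_N(w)=s(\rho,\nu,q)$, and that the type of $x(\rho,\nu,q)$ has argument types $\rho_1,\dots,\rho_m$. Let $w_l$ be $w$ followed by the slot $(l,\rho_l,j+1)$, and put
$$M_w=x(\rho,\nu,q)\ \big(\lambda\vec x(\rho_1,j+1).\,M_{w_1}\big)\cdots\big(\lambda\vec x(\rho_m,j+1).\,M_{w_m}\big).\tag{5}$$
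Finally, let $M=\lambda\vec x(\sigma,1).\,M_\emptyset$. This term has type $\sigma$ because $t_N$ is well sorted, and it is closed by Claim 1.

The invariant functional $[\![M]\!]$ has its own trees $t'_n$. They can be computed by β-normalizing $M\,\vec e_n(\sigma,1)$.

*Claim 2.* $t'_n=t_n$ for every $n$.

*Proof of Claim 2.* Let $M_w^*$ be the result of substituting the corresponding $e_N$-term for every free variable of $M_w$. By (5) and the definition of $e_N$, the term $M_w^*$ reduces to one with head symbol $t_N(w)$ and with $M^*_{w_l}$ in the slot $(l,\rho_l,j+1)$. Hence $t'_N$ and $t_N$ have the same standard paths, with the same symbols at them.

Now let $w$ be any path of $t_n$. Its length is at most $h$. Replace the name in its $i$th slot by $i$, obtaining a standard sequence $w'$. Then $w=\theta w'$ for a renaming $\theta$ from $N$ to $n$. By Lemma 6.3 for $F$, the sequence $w'$ is a path of $t_N$. By the same lemma for both $F$ and $[\![M]\!]$, the path $w$ is also a path of $t'_n$, and
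$$t'_n(w)=\theta\,t'_N(w')=\theta\,t_N(w')=t_n(w).$$
This proves the claim.

By Claim 2 and Lemma 6.2, $F=[\![M]\!]$.

For uniqueness, put any closed term of type $\sigma$ into long βη-normal form, and name its bound variables by depth, as in (5). The computation in Claim 2 shows that, for large $N$, this normal form can be read from the standard paths of its $N$th tree. That tree depends only on the denotation of the term. ∎

**Corollary 6.4.** *Let $(X,G)$ be as in Theorem 6.1.*

(a) *The free cartesian closed category on $k$ objects embeds fully and faithfully into the category of sequential spaces with a $G^k$-action and equivariant continuous maps, with the $i$th generator sent to $V_i(X)$.*

(b) *Read as an implicational formula, $\sigma$ is intuitionistically provable if and only if $\sigma(X)$ has an invariant element. The invariant elements correspond bijectively to the long normal proofs.*

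(c) *Over $l_2$, and over $\mathbb R^d$ for $d\ge2$, the functionals invariant under all homeomorphisms are exactly the λ-definable ones.*

*Proof.* Every object of the free category is isomorphic to a finite product of types. By currying, an equivariant map between two such products is a tuple of invariant functionals. This gives (a). Part (b) is the reading of terms as proofs. For (c), λ-definable functionals are invariant under all homeomorphisms, and the converse follows from Theorem 6.1, using a homeomorphism between $l_2$ and $U$ in the first case. ∎

Part (b) is a form of Läuchli's completeness theorem for implication in which the proofs themselves are recovered.

**Remark 6.5.** Some natural weakenings of the hypotheses make the theorem false.

- The median shows that it fails for $d=1$, even with all homeomorphisms.
- The test "if $x=y$ then $u$ else $v$" shows that continuity cannot be replaced by Borel measurability.
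- The midpoint shows that isometries do not suffice for $\mathbb R^d$ or for $l_2$. Their sufficiency for $U$ is a property of its metric.
- The theorem fails for the sphere $S^d$. Let $F(f,x,y)$ be $x$ if $f$ is null-homotopic, and $y$ otherwise. This is continuous and invariant under all homeomorphisms, but it is not of the form $f^n(x)$ or $f^n(y)$.

## 7. Conclusions and further research

We have shown that, over the Urysohn space and over Euclidean spaces of dimension at least two, continuity and symmetry together characterize λ-definability at all finite types. In particular, there are only countably many invariant functionals of each type, and all of them are computable. Every internal operation on $U$ beyond the pure λ-calculus, of a type built from $U$ alone, must break the symmetry of the metric.

Several questions remain. Lemmas 4.1 and 4.3 are local in character, while Lemma 4.4 uses the global geometry of $\mathbb R^d$. We do not know whether Theorem 6.1 holds for every contractible manifold of dimension at least two, or for the Hilbert cube with its homeomorphism group. For the real line, one would like a calculus that generates all the invariant functionals, including the median.

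Finally, one may add $\mathbb N$ and $\mathbb R$ as base types on which the group acts trivially. The metric of $U$ is then an invariant functional, and so is iteration. A description of the invariant computable functionals in this larger hierarchy would be a natural candidate for the internal computability theory suggested in [12].
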